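\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}
\def\hW{\widehat W}\def\tX{\widetilde X}\def\oW{\overline W}
\def\bW{\mathbf W}\def\bX{\mathbf X}\def\tbX{\widetilde{\mathbf X}}\def\bw{\mathbf w}
\def\1{\mathbf 1}\def\D{\mathcal D}
\def\step{\smallskip\noindent$\rhd$ }
\def\pf{\noindent{\bf Proof.} }
\def\cqfd{\hfill$\diamondsuit$\medskip}

\title{Exact convergence rates for multi-dimensional quantized $SDE$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Stratonovich $SDE$ can be quantized by solving the $ODE$'s driven by the $N$ elements of a quadratic quantizer of the Brownian motion. Pag\`es and Sellami proved that this scheme converges in probability for the $\frac1q$-H\"older rough path distance. We show that, with optimal quantizers, it attains the optimal rate $(\log N)^{-1/2}$ in every $L^p(dt\otimes d\P)$, without commutativity or ellipticity. Its rough path error is equivalent to an explicit random multiple of $(\log N)^{\frac1q-\frac12}\sqrt{\log\log N}$. We also determine how sparse a subsequence must be to guarantee almost sure convergence, and we find the exact exponents for product quantizers.
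\end{abstract}

\section{Introduction}

Functional quantization approximates a process by a random function taking $N$ values. For the Brownian motion in $L^2([0,T])$, the best possible error is of order $(\log N)^{-1/2}$ \cite{LP02}. A natural way to quantize a diffusion is to substitute such an approximation for the noise in its Stratonovich equation. Luschgy and Pag\`es \cite{LP06} showed that this preserves the rate when a Lamperti transform is available, which is mainly the scalar case.

Pag\`es and Sellami \cite{PS} took up the general case, with the aim of obtaining rate optimal quantizers. Their main theorem gives convergence in probability for the rough path distance $\rho_q$, and almost sure convergence along $N=\lfloor e^{n^r}\rfloor$, $r>\frac23$. It gives no rate for the diffusion. For the driving path and product quantizers, they bound the $L^p$-norm of the error by any power of $1/\log N$ below $\frac32\min(\frac17(1-\frac2q),\frac1p)$.

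Later work on rates has used other codebooks. Cass, dos Reis and Salkeld \cite{CDS} obtain nearly optimal rough path rates with quantizers built on the Schauder basis, and Salkeld \cite{Sa} studies the minimal quantization error of Gaussian rough paths. The minimal error for a diffusion is of order $(\log N)^{-1/2}$: see \cite{CDMR} for two-sided bounds when the equation is smooth and non-degenerate at its starting point, and \cite{HY} for the upper bound for general It\^o processes. These results do not say whether the scheme of \cite{PS} reaches this order. Local Lipschitz bounds for the It\^o map do not decide the question either, since they lose a power of the rate, as in \cite{FR}.

\medskip
Our results concern the equation
\begin{equation}\label{sde}
dX_t=f_0(X_t)\,dt+\sum_{i=1}^df_i(X_t)\circ dW^i_t,\qquad X_0=x_0\in\R^{d'},\quad t\in[0,T],
\end{equation}
and the solution $\tX^N$ of the $ODE$ in which $W$ is replaced by a quantization $\hW^N$. For optimal quantizers we prove that $\tX^N$ is rate optimal. We compute an exact equivalent of its error for $\rho_q$ and for the sup norm. We show that almost sure convergence holds along $N=\lceil\exp((\log n)^r)\rceil$ when $r>\frac q{q-2}$, and can fail when $r<\frac q{q-2}$. For product quantizers, the exponent above becomes $\min(\frac12-\frac1q,\frac3p)$, which is exact and holds for the diffusion itself.

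There are two ingredients. The first is a comparison theorem. After a small perturbation, the residual $W-\hW^N$ of an optimal quantizer has a controlled density with respect to an explicit Gaussian process. That process is the noise of Shannon's backward test channel (see \cite{KV} for its use at finite block length). Our proof starts from the one-point insertion argument behind the micro-macro inequality of \cite{GLP}. The second ingredient is the expansion
\[
X-\tX^N=\sigma(X)(W-\hW^N)+\text{remainder},\qquad \sigma=(f_1,\dots,f_d),
\]
with a remainder of order $(\log N)^{-1/2}$ in H\"older norms. It is obtained by interpolating between the two equations, a device used for time discretizations by Aida and Naganuma \cite{AN}.

Section 2 collects background and Section 3 states the results. The comparison theorem is proved in Section 4 and the expansion in Section 5. Section 6 concludes the proofs.

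\medskip
\noindent{\sc Notations:} $\bullet$ $L=\log N$, and $N$ is large. The superscript $N$ is usually dropped. We set $R=W-\hW$.

\noindent$\bullet$ $H=L^2([0,T],\R^d)$, $\|\cdot\|_p$ is the norm of $L^p(\P)$, and $\|M\|$ is the operator norm of a matrix.

\noindent$\bullet$ For $s<t$, $\ell=t-s$ and $x_{st}=x_t-x_s$. We write $[x]_\beta=\sup|x_{st}|/\ell^\beta$, also for functions of two variables, and $[x]_{\beta,I}$ for the supremum over an interval $I$.

\noindent$\bullet$ The positive constants $c,C$ and the small constant $\eta$ may change from line to line. They never depend on $N$.

\section{Background and preliminary results}

\subsection{Quantizations of the Brownian motion}

The Karhunen--Lo\`eve expansion is $W=\sum_k\sqrt{\lambda_k}\,\xi_ke_k$, where the $\xi_k$ are i.i.d.\ $\mathcal N(0,I_d)$ and
\[
\lambda_k=\Big(\frac T{\pi(k-1/2)}\Big)^2,\qquad e_k(t)=\sqrt{2/T}\,\sin\big(t/\sqrt{\lambda_k}\big).
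\]
Let $\D_N=\min\{\E\,\mathrm{dist}_H(W,\Gamma)^2:\mathrm{card}\,\Gamma\le N\}$. We recall from \cite{LP02} that $\D_N\asymp1/L$. A minimizer $\Gamma$ has $N$ points, its Voronoi cells $C_a$ have masses $p_a>0$ and negligible boundaries, and the nearest neighbour projection $\hW$ is stationary: $\hW=\E(W|\hW)$. If $a$ is the mean of $W$ on an event of probability $p_a$, Jensen's inequality shows that $a$ is absolutely continuous with
\begin{equation}\label{cm}
|\dot a|_H^2\le2\log(1/p_a).
\end{equation}

We consider three kinds of quantizations.

\smallskip
\noindent(O) \emph{Optimal.} Either $\hW$ is the projection on an optimal $N$-quantizer in $H$, or, as in \cite{PS}, each $\hW^i$ is an optimal quantization of $W^i$ at level $\lfloor N^{1/d}\rfloor$.

\smallskip
\noindent(S) \emph{Componentwise stationary.} $\hW^i=\E(W^i|\mathcal G^i)$ for finite $\sigma$-fields $\mathcal G^i\subset\sigma(W^i)$. All the quantizations constructed in \cite{PS} are of this kind.

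\smallskip
\noindent(P) \emph{Optimal product.} Each $\xi^i_k$ is replaced by its optimal quantization at level $N_k$, where $(N_k)$ minimizes the quadratic error subject to $\prod N_k\le\lfloor N^{1/d}\rfloor$. This is a special case of (S), and $\E|R|_H^2\asymp1/L$ \cite{LP02}.

\smallskip
If $\widehat\xi^n$ is the optimal $n$-quantization of a standard normal variable, then $\|\xi-\widehat\xi^n\|_2$ is strictly decreasing and $n\|\xi-\widehat\xi^n\|_2$ has a positive limit \cite{GL}. Moreover, by \cite{GLP},
\begin{equation}\label{mis}
\E|\xi-\widehat\xi^n|^p\le Cn^{-3+\delta}\qquad(p\ge3,\ \delta>0).
\end{equation}

\subsection{Rough paths}

Throughout, $\gamma\in(2,3]$ and $f_0,\dots,f_d\in\mathrm{Lip}^\gamma$. That is, these fields and their first two derivatives are bounded, and the second derivatives are $(\gamma-2)$-H\"older. Driving paths carry an extra component $w^0_t=t$. The second level of a rough path is $\mathbf x^2_{st}=\int_s^tx_{su}\otimes dx_u$, in the Stratonovich or Stieltjes sense. As in \cite{PS},
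\[
\rho_q(\mathbf x,\mathbf y)=T^{1/q}[x-y]_{1/q}+T^{2/q}[\mathbf x^2-\mathbf y^2]_{2/q}.
\]
Let $\mathcal I_n$ be the dyadic intervals of generation $n$, and put $\Sigma_\beta(z)=\sum_n2^{n\beta}\max_{I\in\mathcal I_n}|z_I|$. Dyadic chaining and Chen's relation give, for $\beta,\beta'>0$,
\begin{equation}\label{chain}
\begin{gathered}
{}[x]_\beta\le C\Sigma_\beta(x),\qquad \|\Sigma_\beta(z)\|_p\le\sum_n2^{n(\beta+1/p)}\max_{I\in\mathcal I_n}\|z_I\|_p,\\
[\mathbf x^2-\mathbf y^2]_{\beta+\beta'}\le C\Sigma_{\beta+\beta'}(\mathbf x^2-\mathbf y^2)+C[x-y]_\beta\big([x]_{\beta'}+[y]_{\beta'}\big).
\end{gathered}
\end{equation}

Let $\alpha\in(\frac1\gamma,\frac12)$, let $\bw$ be a geometric $\alpha$-H\"older rough path, and set $M_I=[w]_{\alpha,I}+[\bw^2]_{2\alpha,I}^{1/2}$. Let $x$ solve $dx=\sum_jf_j(x)\,d\bw^j$, and let $J$ be its Jacobian with respect to $x_0$. Then $\mathbf x$, $J$ and $J^{-1}$ depend continuously on $\bw$, and they satisfy the usual Euler estimates on intervals with $M_I|I|^\alpha\le1$ \cite[Ch.~10--11]{FV}. Concatenating these estimates gives the following bounds. For every partition of $[0,T]$ into intervals $I$,
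\begin{equation}\label{jac}
\log\bar J\le C\sum_I\big(1+M_I^{1/\alpha}|I|\big),\qquad\text{where }\bar J=\sup_t\big(|J_t|+|J_t^{-1}|\big).
\end{equation}
With $\Lambda=C(1+M_{[0,T]})^C\bar J$, we have $[x]_\alpha+[\mathbf x^2]_{2\alpha}+[J]_\alpha\le\Lambda$. Finally, for $\varphi\in\mathrm{Lip}^{\gamma-1}$, the paths $g=J^{-1}\varphi(x)$ and $g^k=J^{-1}(D\varphi\,f_k-Df_k\,\varphi)(x)$ satisfy
\begin{equation}\label{ctrl}
|g|+|g^k|\le\Lambda,\qquad\Big|g_{st}-\sum_kg^k_sw^k_{st}\Big|\le\Lambda\ell^{(\gamma-1)\alpha},\qquad|g^k_{st}|\le\Lambda\ell^{(\gamma-2)\alpha}.
\end{equation}

\section{Convergence of quantized $SDE$'s: main results}

For $q>2$, define $\kappa_q\in(0,\infty)$ by
\[
\kappa_q^2=\sup_{u>0}\ u^{-2/q}\,\frac2\pi\int_0^\infty(1\wedge\omega^{-2})(1-\cos\omega u)\,d\omega,
\]
and set $\sigma^*=\max_{t\le T}\|\sigma(X_t)\|$.

\begin{Theorem}\label{main}
Let $(\hW^N)$ be any sequence of type {\rm(O)}, and let $1\le p<\infty$.

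\smallskip\noindent$(a)$ $\displaystyle\sup_{t\le T}\|X_t-\tX^N_t\|_p\le C(\log N)^{-1/2}$.

\smallskip\noindent$(b)$ For every $q>2$, the following limits hold in $L^p(\P)$:
\begin{align*}
\frac{(\log N)^{\frac12-\frac1q}}{\sqrt{\log\log N}}\ \rho_q(\tbX^N,\bX)&\longrightarrow\sqrt{2T}\,\Big(\frac d\pi\Big)^{\frac12-\frac1q}\kappa_q\,\sigma^*,\\
\sqrt{\frac{\log N}{\log\log N}}\ \sup_{t\le T}|X_t-\tX^N_t|&\longrightarrow\frac2\pi\sqrt{dT}\ \sigma^*.
\end{align*}
\end{Theorem}

\begin{Theorem}\label{as}
Let $r\ge1$ and $N_n=\lceil\exp((\log n)^r)\rceil$.

\smallskip\noindent$(a)$ If $2<q<\gamma$ and $r>\frac q{q-2}$, then $\rho_q(\tbX^{N_n},\bX)\to0$ a.s.\ for every sequence of type {\rm(O)}.

\smallskip\noindent$(b)$ If $q>2$ and $r<\frac q{q-2}$, then for $d=1$ and $X=W$ the optimal quantizers can be chosen so that $\limsup_n\rho_q(\tbX^{N_n},\bX)=\infty$ a.s. In particular ($r=1$), almost sure convergence can fail along the whole sequence.
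\end{Theorem}

\begin{Theorem}\label{stat}
$(a)$ Let $2\le p<p'$. There is a constant $C$ such that every $\hW$ of type {\rm(S)} satisfies
\[
\sup_t\|X_t-\tX_t\|_p\le C\sup_t\|W_t-\hW_t\|_{p'}.
\]
Along a sequence of type {\rm(S)} with $\E|R|_H^2\to0$, we have $\rho_q(\tbX,\bX)\to0$ in every $L^p$, for every $q>2$.

\smallskip\noindent$(b)$ In case {\rm(P)}, $\sup_t\|X_t-\tX^N_t\|_p\le C(\log N)^{-1/2}$ for $p<6$. For all $p\ge1$, $q>2$ and $\delta>0$,
\[
\big\|\rho_q(\tbX^N,\bX)\big\|_p\le C(\log N)^{-\min(\frac12-\frac1q,\frac3p)+\delta}.
\]
For $X=W$, this exponent cannot be improved, and the first bound fails for $p>6$.
\end{Theorem}

\noindent{\bf Remarks.} $\bullet$ By the lower bound of \cite{CDMR}, Theorem \ref{main}$(a)$ says that $\tX^N$ is a rate optimal quantization in $L^p([0,T])$. Part $(b)$ shows that in the sup norm it misses the optimal rate by exactly a factor $\sqrt{\log\log N}$.

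\noindent$\bullet$ Time-dependent coefficients are covered by adding time to the state. If the $f_i$ are only locally $\mathrm{Lip}^\gamma$ and $X$ does not explode, as in \cite{PS}, then Theorem \ref{main}$(b)$ holds in probability and Theorem \ref{as}$(a)$ is unchanged. Indeed, truncate the fields outside a large ball. When $X$ stays well inside the ball and the truncated error is small, the truncation affects neither solution.

\noindent$\bullet$ We do not identify a limiting constant in Theorem \ref{main}$(a)$, nor treat the case $r=\frac q{q-2}$. For product quantizers, Theorem \ref{stat}$(b)$ and the Borel--Cantelli lemma give almost sure convergence along $\lfloor e^{n^r}\rfloor$ for $r>\frac13$. We leave the whole sequence open in that case.

\section{The residual of an optimal quantizer}

Define $\theta=h^2$ by $\frac d2\sum_k\log^+(\lambda_k/\theta)=L$. In the componentwise case, replace $L$ by $d\log\lfloor N^{1/d}\rfloor$ in this equation. In both cases $h\sim dT/(\pi L)$. Let
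\[
G=\sum_k\sqrt{\lambda_k\wedge\theta}\;\zeta_ke_k,
\]
where the $\zeta_k$ are i.i.d.\ $\mathcal N(0,I_d)$ and independent of $W$. Let $|\cdot|_G$ be the Cameron--Martin norm of $G$, and let $\Q$ be the law of $(\hW,G)$.

\begin{Theorem}\label{comp}
Let $\hW$ be of type {\rm(O)}. There are events $\Omega_N\in\sigma(W)$ with $\P(\Omega_N^c)\le CN^{-c}$, and a random path $V$, with the following properties. The path $V$ is a sum of at most $d$ terms $U_iV^i_{\hW}$, where the $V^i_a$ are smooth, $|V^i_a|_G\le1$, and the $U_i$ are i.i.d.\ uniform on $[0,1]$ and independent of $W$.

\smallskip\noindent$(a)$ The law of $(\hW,R+V)$, restricted to $\Omega_N$, has a density with respect to $\Q$ which is bounded in $L^{1+c}(\Q)$ uniformly in $N$.

\smallskip\noindent$(b)$ If $F(a,x)$ is a polynomial of degree at most $3$ under smooth translations of $x$, then
\[
\|F(\hW,R)\1_{\Omega_N}\|_p\le C\|F(\hW,G)\|_{Cp}.
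\]
\noindent$(c)$ $\big\|\,|\tfrac d{du}\hW|_{L^2[s,t]}\big\|_p\le C\sqrt p\,(1+\sqrt{L\ell})$.

\smallskip\noindent The constants do not depend on $p\ge2$.
\end{Theorem}

The componentwise case follows from the case $d=1$ by taking products. So let $\hW$ be the projection on an optimal $N$-quantizer $\Gamma\subset H$, and let $\mu$ be the law of $W$. In this section, $\lambda_k\asymp k^{-2}$ lists the eigenvalues with multiplicity, $x_k$ are the scalar coordinates of $x\in H$, and $\xi_k=x_k/\sqrt{\lambda_k}$. The number $K$ of eigenvalues above $\theta$ satisfies $K\asymp L$ and $\prod_{k\le K}\sqrt{\lambda_k/\theta}=N$.

\subsection{The gain from one more point}

Adding a point $y$ to $\Gamma$ gives
\begin{equation}\label{mm}
\E\big(|R|_H^2-|W-y|_H^2\big)_+\le\D_N-\D_{N+1}\qquad(y\in H).
\end{equation}

\begin{Lemma}\label{gain}
$(a)$ There is a constant $A$ such that $\P(|R|_H^2>A/L)\le Ce^{-cL}$.

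\noindent$(b)$ $\D_N-\D_{N+1}\le C/(NL^2)$.
\end{Lemma}

\pf Take an optimal $(N+1)$-quantizer. Let $a(x)$ and $b(x)$ be its nearest and second nearest points to $x$, at distances $r_1\le r_2$, and put $m=r_2^2-r_1^2$. Deleting a point $a$ raises the distortion by $\E\,m(W)\1_{C_a}(W)$. Hence
\begin{equation}\label{del}
\D_N-\D_{N+1}\le\E\,m(W)/(N+1).
\end{equation}
For large $N$ the quantizer meets two fixed disjoint balls, so $r_2\le|x|_H+C$. Thus $\D_N-\D_{N+1}\le C/N$.

\step$(a)$ Let $n=\lfloor L/4\rfloor$ and $r^2=A/(4L)$. Call $x$ good if $\sum_{k\le n}\xi_k^2\le2n$ and $\sum_{k>n}x_k^2\le r^2/4$. For $A$ large, Bernstein's inequality shows that $W$ is good outside an event of probability $Ce^{-cL}$. The Cameron--Martin formula and the small ball bound $\mu(B(0,r))\ge e^{-C/r^2}$ give, for good $x$ and $A$ large,
\[
\mu(B(x,r))\ge e^{-n}\mu(B(0,r/2))\ge N^{-1/2}.
\]
Integrating \eqref{mm} against $\mu(dy)$ yields $3r^2N^{-1/2}\,\P(|R|_H>2r,\ W\text{ good})\le C/N$.

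\step$(b)$ Let $n=\lfloor\eta L\rfloor$. Since $m$ vanishes on the cell boundaries, the functions $m(x)(x_k-a_k(x))$ are locally Lipschitz. Also $\nabla m=2(a-b)$ a.e. Gaussian integration by parts in the first $n$ coordinates gives
\[
n\,\E m+2\,\E\sum_{k\le n}(a_k-b_k)(W_k-a_k)=\E\Big[m\sum_{k\le n}\frac{(W_k-a_k)W_k}{\lambda_k}\Big]\le\E(mS),
\]
where $S=r_1\lambda_n^{-1/2}(\sum_{k\le n}\xi_k^2)^{1/2}$. We have $2|a-b|_H\,r_1\le2(2r_1+\sqrt m)r_1\le5r_1^2+m$. By $(a)$, outside an event of probability $Ce^{-cL}$, we have $S\le Cn\sqrt{An/L}$, which is at most $n/2$ for small $\eta$. Since $\|mS\|_2$ is at most polynomial in $L$,
\[
(n/2-1)\,\E m\le5\D_{N+1}+Ce^{-cL}.
\]
So $\E m\le C/L^2$, and \eqref{del} concludes.\cqfd

\subsection{A likelihood ratio}

For $x,a\in H$, set
\[
\imath(x,a)=\frac12\sum_{k\le K}\xi_k^2+\frac1{2\theta}\sum_{k>K}x_k^2-\frac{|x-a|_H^2}{2\theta},\qquad\bar a_k=\Big(1\wedge\frac{\lambda_k}\theta\Big)a_k.
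\]
Completing the square in each coordinate gives
\begin{equation}\label{lr}
Ne^{\imath(x,a)}\mu(dx)=\exp\Big(-\sum_{k>K}\frac{a_k^2}{2\theta}\Big(1-\frac{\lambda_k}\theta\Big)\Big)\,\P(\bar a+G\in dx)\le\P(\bar a+G\in dx).
\end{equation}
For $k\le K$, put $c_k=\sqrt{\theta/\lambda_k}$ and $b_k=\sqrt{1-c_k^2}$. Write $\imath_*=\imath(W,\hW)$ and $s_u=-\frac12\log L-u$.

\begin{Lemma}\label{like}
$\P(\imath_*<s_u)\le Ce^{-cu}$ for $0\le u\le\eta L$.
\end{Lemma}

\pf Let $Y$ be independent of $G$ with law $\nu=\bigotimes_{k\le K}\mathcal N(0,\lambda_k-\theta)$, so that $Y+G$ has law $\mu$. By \eqref{lr} and Bayes' formula, the law of $Y$ given $Y+G=x$ is $\nu_x(dy)=Ne^{\imath(x,y)}\nu(dy)$. Now $|R|_H^2-|W-y|_H^2=2\theta(\imath(W,y)-\imath_*)$. Integrating \eqref{mm} against $\nu$ and using Lemma \ref{gain}$(b)$, we get
\[
\E\int(\imath(W,y)-\imath_*)_+\,e^{-\imath(W,y)}\nu_W(dy)\le C.
\]
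Consequently
\begin{equation}\label{win}
\E\Big[\1_{\{\imath_*<s_u\}}\,\nu_W\big(\imath(W,\cdot)\in[s_u+1,s_u+2]\big)\Big]\le CL^{-1/2}e^{-u}.
\end{equation}

We bound the inner probability from below. Under $\nu_x$, $(x_k-y_k)/h=c_k\xi_k+b_k\zeta_k$ for $k\le K$, with $\zeta$ standard normal in $\R^K$. Hence
\[
\imath=\tfrac12\sum_{k\le K}b_k^2(\xi_k^2-\zeta_k^2)-\langle w,\zeta\rangle,\qquad w=(b_kc_k\xi_k)_{k\le K}.
\]
Note that $\sum b_k^2c_k^2\asymp L$. By Bernstein's inequality, outside a set of $\mu$-measure $Ce^{-cu}$,
\begin{equation}\label{typ}
cL\le|w|^2\le CL,\qquad\Big|\sum b_k^2(\xi_k^2-1)\Big|\le\sqrt{\eta uL}.
\end{equation}
Fix such an $x$. Write $\zeta=zv+\zeta'$, where $v=w/|w|$ and $\zeta'\perp v$. With probability at least $\frac12$, $\zeta'$ satisfies $|\sum b_k^2(\zeta_k'^2-1)|\le C\sqrt L$ and $|\sum b_k^2v_k\zeta_k'|\le C$. In that case $|\imath|\le\sqrt{\eta uL}+C\sqrt L$ at $z=0$, and $-\partial_z\imath\in[|w|/2,2|w|]$ for $|z|\le|w|/4$. For small $\eta$, it follows that $\imath\in[s_u+1,s_u+2]$ on a $z$-interval of length at least $1/(2|w|)$, on which
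\[
z^2\le C(1+\eta u+u^2/L)\le C+u.
\]
So the inner probability in \eqref{win} is at least $cL^{-1/2}e^{-u/2}$ under \eqref{typ}. The lemma follows.\cqfd

\noindent{\bf Proof of Theorem \ref{comp}.} Let $\oW$ be the image of $\hW$ under $a\mapsto\bar a$, and let $0\le u\le\eta L$. Since $\P(Np_{\hW}<e^{-u})\le e^{-u}$, the event $\mathcal E_u=\{\imath_*\ge s_u,\ Np_{\hW}\ge e^{-u}\}$ satisfies $\P(\mathcal E_u^c)\le Ce^{-cu}$. Let $\Psi\ge0$. Sum over the cells, enlarge $C_a$ to $\{\imath(\cdot,a)\ge s_u\}$, and use \eqref{lr} and $1/N\le e^up_a$. This gives
\begin{equation}\label{dom}
\E\big[\Psi(\hW,W-\oW)\1_{\mathcal E_u}\big]\le e^u\,\E\big[\Psi(\hW,G)\,e^{-I}\1_{\{I\ge s_u\}}\big],\qquad I=\imath(\oW+G,\hW).
\end{equation}
Bounding $e^{-I}$ by $\sqrt Le^u$ and taking $u$ to be a small multiple of $L$, we obtain a first comparison:
\begin{equation}\label{crude}
\Q(B)\le Ce^{-cL}\quad\Longrightarrow\quad\P\big((\hW,W-\oW)\in B\big)\le C'e^{-c'L}.
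\end{equation}

\step\emph{Removing the factor $\sqrt L$.} For $a\in\Gamma$, let $w_a=(ha_k/\lambda_k)_{k\le K}$ and $v_a=w_a/|w_a|$ (any unit vector if $w_a=0$). Let $V_a$ be the path with coordinates $hv_{a,k}$, so that $|V_a|_G=1$. Set
\[
\mathcal S=\Big\{(a,x):\ |w_a|^2\ge c_0L,\ \ \Big|\sum_{k\le K}b_k^2v_{a,k}x_k/h\Big|\le|w_a|/2\Big\}.
\]
We claim that, for small $c_0$, the event $\mathcal S_*=\{(\hW,W-\oW)\in\mathcal S\}$ has probability at least $1-Ce^{-cL}$. Indeed, let $n=\lfloor\eta'L\rfloor$ with $\eta'$ small. Outside an exponentially small event, $\sum_{n<k\le2n}W_k^2\ge c/n\ge4A/L$ and $|R|_H^2\le A/L$. Then $\sum_{n<k\le2n}\hW_k^2\ge A/L$, which gives the first condition because $\theta/\lambda_k^2\ge cL^2$ for these $k$. The $\Q$-probability that the first condition holds and the second fails is at most $2e^{-c_0L/8}$, so \eqref{crude} proves the claim.

Given $\hW=a$, write $G=zV_a+G'$ with $z$ standard normal and independent of $G'$. Then
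\[
\partial_zI=|w_a|-\sum_{k\le K}b_k^2v_{a,k}G_k/h.
\]
For fixed $G'$, the set of $z$ with $(a,G)\in\mathcal S$ is an interval on which $\partial_zI\ge c\sqrt L$. Therefore
\[
\int\1_{\mathcal S}\,e^{-I}\1_{\{I\ge s_u\}}\,dz\le Ce^{-s_u}/\sqrt L=Ce^u.
\]
Apply \eqref{dom} to $\Psi(a,x)=\1_{\mathcal S}(a,x)\int_0^1\1_B(a,x+tV_a)\,dt$ and substitute $z-t$ for $z$. The normal density $\varphi$ satisfies $\varphi(z-t)\le e^{|z|}\varphi(z)$ for $0\le t\le1$. With $V=UV_{\hW}$, we get
\begin{equation}\label{smear}
\P\big((\hW,W-\oW+V)\in B,\ \mathcal E_u\cap\mathcal S_*\big)\le Ce^{2u}\,\E\big[\1_B(\hW,G)e^{|z|}\big]\le Ce^{2u}\,\Q(B)^{1/2}.
\end{equation}

\step\emph{Recentering.} Let $\chi=\hW-\oW$, which is carried by the coordinates $k>K$. On $\{\chi\ne0\}$, put
\[
Z=|\chi|_G^{-1}\sum_{k>K}\chi_k(W_k-\oW_k)/\lambda_k.
\]
Adding $V$ does not change $Z$, and the corresponding variable under $\Q$ is standard normal. So \eqref{smear}, with $u=\min(r^2/16,\eta L)$, gives $\P(Z>r)\le Ce^{-c\min(r^2,L)}$.

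By stationarity, $\E(Z|\hW)=|\chi|_G$. The cells are convex, so $Z$ has a log-concave law given $\hW$. It therefore exceeds its conditional mean with conditional probability at least $1/e$ \cite[Lemma 5.4]{LV}. Hence $\P(|\chi|_G>r)\le Ce^{-c\min(r^2,L)}$. For $r^2\ge4L$, \eqref{cm} gives $\P(|\chi|_G>r)\le Ne^{-r^2/2}$. Altogether,
\begin{equation}\label{chi}
\P(|\chi|_G>r)\le Ce^{-cr^2}\qquad(r>0).
\end{equation}

Let $\mathcal F_u=\mathcal E_u\cap\mathcal S_*\cap\{|\chi|_G^2\le u\}$, so that $\P(\mathcal F_u^c)\le Ce^{-cu}$, and let $\Omega_N=\mathcal F_{\eta L}$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality,
\[
\P\big((\hW,G-\chi)\in B,\ |\chi|_G^2\le u\big)\le e^{u/2}\Q(B)^{1/2}.
\]
Since $R=W-\oW-\chi$, \eqref{smear} yields $\P((\hW,R+V)\in B,\ \mathcal F_u)\le Ce^{3u}\Q(B)^{1/4}$. Take $u=\min(\eta L,\frac1{24}\log(1/\Q(B)))$, and add $\P(\mathcal F_u^c)$ when $u<\eta L$. We obtain
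\[
\P\big((\hW,R+V)\in B,\ \Omega_N\big)\le C\,\Q(B)^c\qquad\text{for all }B.
\]
So there is a density $\phi$. Taking $B=\{\phi>y\}$ gives $\Q(\phi>y)\le(C/y)^{1/(1-c)}$, which proves $(a)$.

\step Norms are equivalent on polynomials of degree at most $3$ in the $U_i$. Hence $|F(\hW,R)|\le C\,\E(|F(\hW,R+V)|\,|\,W)$, and $(b)$ follows from $(a)$ and H\"older's inequality.

For $(c)$, split $\hW$ according to whether $\lambda_k\le\theta/2$ or not. The derivative of the first part has $H$-norm at most $2|\chi|_G$, and \eqref{chi} applies. At each time, the derivative of the second part is the conditional expectation of a centered Gaussian vector with variance at most $CL$.\cqfd

\section{An expansion of the error}

For $\tau\in[0,1]$, let $w=w^\tau=\hW+\tau R$, with $w^0_t=t$ and $R^0=0$. Let $x^\tau$, $J^\tau$, $\Lambda^\tau$ be the associated objects from Section 2.2, so that $x^0=\tX$ and $x^1=X$. For $1\le i\le d$ and $0\le j,k\le d$ with $j\ne i$, set
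\[
A^{ij}_{st}=\int_s^tR^i_u\circ dw^j_u,\qquad B^{kij}_{st}=\int_s^tw^k_{su}R^i_u\circ dw^j_u.
\]
On $\{\hW=a\}$, these are the usual Stratonovich and Stieltjes integrals, computed with $a$ deterministic. We put
\[
\varepsilon_p=\sup_t\|R_t\|_p\ \text{ in case (S)},\qquad\varepsilon_p=L^{-1/2}\ \text{ in case (O)}.
\]
We fix $\alpha\in(\frac1\gamma,\frac12)$. By stationarity and Jensen's inequality, $\hW$ and $R$ inherit the moment bounds on the increments and H\"older norms of $W$.

\subsection{Estimates on the driving paths}

\begin{Lemma}\label{drive}
There is an event $\Omega'$, equal to $\Omega$ in case {\rm(S)} and with $\P(\Omega'^c)=O(L^{-r})$ for all $r$ in case {\rm(O)}, such that for $2\le p<p'$ and uniformly in $\tau$,
\[
\|R_t\|_p\le C\varepsilon_{p'},\quad\|A_{st}\1_{\Omega'}\|_p\le C\varepsilon_{p'}\ell^{1/2},\quad\|B_{st}\1_{\Omega'}\|_p\le C\varepsilon_{p'}\ell,\quad\|\Lambda^\tau\1_{\Omega'}\|_p\le C.
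\]
In case {\rm(O)}, for $\frac14\le\beta<\beta'\le\frac12$ and all large $p$, with $C$ independent of $p$,
\begin{equation}\label{sub}
\big\|[R]_\beta\1_{\Omega_N}\big\|_p\le C\sqrt p\,L^{\beta'-\frac12},\qquad\big\|\Sigma_{2\beta}(\bw^2-\bW^2)\1_{\Omega_N}\big\|_p\le Cp\,L^{2\beta'-1}.
\end{equation}
\end{Lemma}

\pf For $j=0$, the bounds on $A$ and $B$ follow from the bound on $R$. So let $j\ge1$.

\step\emph{Case {\rm(S)}.} If $\psi$ depends only on components of $W$ other than $W^j$, then $\int\psi\,d\hW^j$ is a conditional expectation of $\int\psi\,dW^j$, as observed in \cite{PS}. Thus
\begin{equation}\label{wi}
\Big\|\int_s^t\psi\,dw^j\Big\|_p+\Big\|\int_s^t\psi\,dR^j\Big\|_p\le C\big\|\,|\psi|_{L^2[s,t]}\big\|_p.
\end{equation}
With H\"older's inequality, this bounds $A$, and also $B$ when $k\ne j$.

For $k=j$, we have $2B=\mathcal T((w^j_{s\cdot})^2)$, where $\mathcal T(y)=R^i_ty_t-\int_s^ty\,dR^i$. Dropping the index $j$,
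\[
w_{su}^2=(1-\tau)\hW_{su}^2+\tau W_{su}^2-\tau(1-\tau)R_{su}^2,\qquad\hW_{su}^2=\E(W_{su}^2-R_{su}^2\,|\,\mathcal G^j).
\]
The map $\mathcal T$ commutes with conditioning on $\mathcal G^j\vee\sigma(W^i)$, so it suffices to treat $W_{s\cdot}^2$ and $R_{s\cdot}^2$. By It\^o's formula, $\mathcal T(W_{s\cdot}^2)=2\int_s^tR^i_uW^j_{su}\,dW^j_u+\int_s^tR^i_u\,du$, which has norm at most $C\varepsilon_{p'}\ell$. The same bound holds for $\mathcal T(R_{s\cdot}^2)$, by \eqref{wi} and $\|R_{su}^2\|_p\le C\min(\ell,\varepsilon_{p'}\ell^{1/2})$.

\step\emph{Case {\rm(O)}.} By Theorem \ref{comp}$(b)$, on $\Omega_N$ we may replace $R$ by $G$, and $w$ by $a+\tau G$, where $a=\hW$. The components of $G$ are independent, and the covariance operator of $G$ is bounded both by that of $W$ and by $\theta$. Hence $\|G_t\|_2\le CL^{-1/2}$, $\|G_{st}\|_2\le C(\ell\wedge L^{-1})^{1/2}$, and for deterministic $\psi$,
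\[
\Big\|\int_s^t\psi\,dG^j\Big\|_2\le|\psi|_{L^2[s,t]},\qquad\Big\|\int_s^t\psi G^i\,du\Big\|_2\le C\min\big(L^{-1},\sqrt{\ell/L}\big)\,|\psi|_{L^2[s,t]}.
\]
We apply these bounds conditionally, together with Theorem \ref{comp}$(c)$ and the inequality
\[
\min\big(L^{-1},\sqrt{\ell/L}\big)\,(1+\sqrt{L\ell})\le2\sqrt{\ell/L}.
\]
They show that $\int G^i\,da^j$ and $\int G^i\,dG^j$ have $L^p$-norms at most $Cp\sqrt{\ell/L}$. They also bound by $C\ell/\sqrt L$ the norms of
\[
\int a^k_{su}G^i\,da^j,\qquad\int a^k_{su}G^i\,dG^j,\qquad\int G^k_{su}G^i\,dG^j\quad(k\ne j).
\]
Two terms of $B$ remain. By the Cauchy--Schwarz inequality, $\int G^k_{su}G^i\,da^j$ has norm at most $C\sqrt{\ell/L}\,(\ell\wedge L^{-1})^{1/2}(1+\sqrt{L\ell})\le C\ell/\sqrt L$. The same bound holds for
\[
2\int_s^tG^j_{su}G^i\circ dG^j=G^i_t(G^j_{st})^2-\int_s^t(G^j_{su})^2\,dG^i.
\]
This proves the bounds on $R$, $A$ and $B$ on $\Omega_N$. The contribution of $\Omega_N^c$ to $\|R_t\|_p$ is $O(N^{-c})$.

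Next we claim that
\[
\|R_{st}\1_{\Omega_N}\|_p\le C\sqrt p\,(\ell\wedge L^{-1})^{1/2},\qquad\|(\bw^2-\bW^2)_{st}\1_{\Omega_N}\|_p\le Cp\,\big(\ell\wedge\sqrt{\ell/L}\big).
\]
The first bound follows from Theorem \ref{comp}$(b)$. For $\ell\ge1/L$, the second follows from the estimates above, because $\partial_\tau\bw^{2,ii}_{st}=w^i_{st}R^i_{st}$ and, with $A^{0j}=0$,
\[
\partial_\tau\bw^{2,ij}_{st}=A^{ij}_{st}-A^{ji}_{st}-R^i_sw^j_{st}+w^i_{st}R^j_t\qquad(i\ne j).
\]
For $\ell\le1/L$, it follows from Theorem \ref{comp}$(c)$ and
\[
|\bw^2_{st}|\le|\bW^2_{st}|+C\Big(\sup_{s\le u\le t}|W_{su}|+\sqrt\ell\,|\dot a|_{L^2[s,t]}\Big)^2.
\]
Now \eqref{chain} gives \eqref{sub}.

Let $\Omega'$ be the part of $\Omega_N$ on which $[R]_\alpha\le1$ and $\sup_\tau[\bw^2-\bW^2]_{2\alpha}\le1$. Since $\bw^2$ is quadratic in $\tau$, three values of $\tau$ control this supremum. Then \eqref{sub}, \eqref{chain} and Markov's inequality give $\P(\Omega'^c)=O(L^{-r})$ for all $r$.

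\step\emph{Moments of $\Lambda^\tau$.} We use an elementary substitute for the tail estimate of Cass, Litterer and Lyons \cite{CLL}. In case (O), $M_I(\bw)\le M_I(\bW)+2$ on $\Omega'$. In case (S), each off-diagonal entry of $\bw^2$ is a convex combination of conditional expectations of the same entry of $\bW^2$, and the diagonal entries are $\frac12(w^i_{st})^2$. Hence
\[
M_I(\bw)^2\le C\sum_{\mathcal H}\E\big(M_I(\bW)^2\,|\,\mathcal H\big),
\]
where $\mathcal H$ runs over the $2^d$ fields $\bigvee_i\mathcal H^i$ with $\mathcal H^i\in\{\mathcal G^i,\sigma(W^i)\}$. In both cases, $M_{[0,T]}\1_{\Omega'}$ has bounded moments.

Cut $[0,T]$ into $n$ equal intervals $I$, and put $S_n=\sum_IM_I^2|I|^{2\alpha}$. For $\bW$, scaling, independence and the Gaussian tail of $M_{[0,1]}$ give $\E e^{cnS_n}\le C^n$. In case (S), the same holds for $\bw$ by Jensen's inequality. In case (O), $S_n(\bw)\le2S_n(\bW)+Cn^{1-2\alpha}$ on $\Omega'$, and $1-2\alpha<2\alpha$. By \eqref{jac}, $\log\bar J\le C(n+S_n^{1/(2\alpha)})$. Therefore
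\[
\P(\log\bar J>Cn,\ \Omega')\le C^ne^{-cn^{1+2\alpha}}\qquad(n\ge1),
\]
and all moments of $\bar J\1_{\Omega'}$ are bounded.\cqfd

\subsection{Estimates on the solutions}

Set $D=X-\tX$, $E=D-\sigma(X)R$ and $\Delta=\bX^2-\tbX^2$.

\begin{Proposition}\label{exp}
In cases {\rm(O)} and {\rm(S)}, for every $\alpha<\frac12$ and $2\le p<p'$,
\[
\|E_{st}\|_p+\|\Delta_{st}\|_p\le C\varepsilon_{p'}\,\ell^\alpha.
\]
Moreover, $[X]_\alpha$, $[\tX]_\alpha$, $[\bX^2]_{2\alpha}$ and $[\tbX^2]_{2\alpha}$ are bounded in every $L^p$. The constants depend on the fields only through their $\mathrm{Lip}^\gamma$ norms.
\end{Proposition}

\pf We may assume that $\alpha>1/\gamma$. We have $|\tX_{st}|+|\tbX^2_{st}|^{1/2}\le C\sqrt\ell\,(1+|\frac d{du}\hW|_H)$. By Theorem \ref{comp}$(c)$, the contribution of $\Omega'^c$ in case (O) is thus negligible, and we work on $\Omega'$. The last claim about moments then follows from Lemma \ref{drive}. Below we use H\"older's inequality finitely many times, each time raising the exponent a little within $(p,p')$.

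\step\emph{An exact formula.} Let $f_{ij}=Df_j\,f_i-Df_i\,f_j\in\mathrm{Lip}^{\gamma-1}$ and $g^{ij}=(J^\tau)^{-1}f_{ij}(x^\tau)$. For smooth drivers,
\[
\partial_\tau x_t=J_t\sum_i\int_0^tJ_u^{-1}f_i(x_u)\,dR^i_u,\qquad d\big(J^{-1}f_i(x)\big)=-\sum_jg^{ij}dw^j.
\]
Integrating by parts, and noting that $f_{ii}=0$, we obtain
\begin{equation}\label{exact}
X_t-x^{\tau_0}_t=\int_{\tau_0}^1\big(\sigma(x^\tau_t)R_t+J^\tau_tZ^\tau_t\big)\,d\tau,\qquad Z^\tau_t=\sum_{i\ne j}\int_0^tg^{ij}_uR^i_u\,dw^j_u.
\end{equation}
On each event $\{\hW=a\}$, keep $a$ fixed and approximate $W$ by piecewise linear paths. By continuity, \eqref{exact} remains valid in the limit, with $Z^\tau$ a rough integral for the joint lift of $(w,R)$.

\step\emph{The integral $Z$.} Fix $i\ne j$ and drop these indices. The usual compensated increment of the rough integral differs from
\[
\Xi_{st}=g_sA_{st}+\sum_kg^k_sB^k_{st}
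\]
by $\sum_kg^k_s\int_s^tw^k_{su}R^i_{su}\,dw^j_u$, which is pathwise $O(\ell^{3\alpha})$. So the Riemann sums of $\Xi$ converge to the integral. For $s<u<t$,
\[
\Xi_{st}-\Xi_{su}-\Xi_{ut}=-\Big(g_{su}-\sum_kg^k_sw^k_{su}\Big)A_{ut}-\sum_kg^k_{su}B^k_{ut}.
\]
By \eqref{ctrl} and Lemma \ref{drive}, the $L^p$-norm of this expression is at most $C\varepsilon_{p'}\ell^{\gamma\alpha}$, and $\gamma\alpha>1$. The sewing lemma \cite[Ch.~4]{FH}, applied in the Banach space $L^p$, gives $\|Z^\tau_{st}\|_p\le C\varepsilon_{p'}\ell^{1/2}$. Hence $\|(J^\tau Z^\tau)_{st}\|_p\le C\varepsilon_{p'}\ell^\alpha$, and \eqref{exact} gives $\|X_t-x^\tau_t\|_p\le C\varepsilon_{p'}$.

With $y^\tau=\sigma(x^\tau)-\sigma(X)$, we have $E=\int_0^1(y^\tau R+J^\tau Z^\tau)\,d\tau$. Also
\[
\|(y^\tau R)_{st}\|_p\le\|y^\tau_tR_{st}\|_p+\|y^\tau_{st}R_s\|_p\le C\varepsilon_{p'}\ell^\alpha.
\]
This proves the bound on $E$.

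\step\emph{The second level.} Let $Y_t=\int_0^tX_u\otimes\circ\,dX_u$, define $\widetilde Y$ likewise, and put $E'=Y-\widetilde Y-X\otimes\sigma(X)R$. Let $\phi$ be smooth and compactly supported, with $\phi(x)=x$ on the unit ball. Add to \eqref{sde} a coordinate with fields $\phi(2^{-n}x)\otimes f_j(x)$. The $\mathrm{Lip}^\gamma$ norms are bounded uniformly in $n\ge1$. On the event
\[
2^{n-1}\le1+\sup_t\big(|X_t|\vee|\tX_t|\big)<2^n,
\]
the new coordinate of the remainder equals $2^{-n}E'$. The probabilities of these events decay faster than any power of $2^{-n}$. So H\"older's inequality and summation over $n$ give $\|E'_{st}\|_p\le C\varepsilon_{p'}\ell^\alpha$. Since $\bX^2_{st}=Y_{st}-X_s\otimes X_{st}$,
\[
\Delta_{st}=X_{st}\otimes\sigma(X_t)R_t+E'_{st}-D_s\otimes\tX_{st}-X_s\otimes E_{st},
\]
and each term has the required bound.\cqfd

Combining the two bounds on $\Delta$ gives, for $\vartheta\in[0,1]$,
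\begin{equation}\label{interp}
\|\Delta_{st}\|_p\le C\varepsilon_{p'}^{\vartheta}\,\ell^{\alpha(2-\vartheta)}.
\end{equation}

\section{Convergence for the $\rho_q$-H\"older distance}

\subsection{Optimal quantizers: exact asymptotics}

\begin{Lemma}\label{ext}
In case {\rm(O)}, for every non-degenerate interval $I\subset[0,T]$, every matrix $M$ and every $q>2$, the following limits hold in every $L^p$:
\[
\frac{\sup_I|MR|}{\sqrt{2h\log L}}\longrightarrow\sqrt{\frac2\pi}\,\|M\|,\qquad\frac{h^{1/q}\,[MR]_{1/q,I}}{\sqrt{2h\log L}}\longrightarrow\kappa_q\|M\|.
\]
\end{Lemma}

\pf We first treat $G$ in place of $R$. Let $\phi(u)=\frac1\pi\int_0^\infty(1\wedge\omega^{-2})\cos(\omega u)\,d\omega$. Then $\phi(0)=2/\pi$, $\phi(u)=O(u^{-2})$, and $\kappa_q^2=\sup_u2u^{-2/q}(\phi(0)-\phi(u))$. By Poisson summation,
\[
\E\,G^i_sG^i_t=h\sum_{n\in\mathbb Z}(-1)^n\Big\{\phi\Big(\frac{t-s+2nT}h\Big)-\phi\Big(\frac{t+s+2nT}h\Big)\Big\}.
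\]
This equals $h(\phi(\ell/h)+o(1))$, uniformly for $s,t$ at distance at least $h\log L$ from $0$ and $T$.

\step\emph{Upper bound.} Cut $[0,T]$ into $O(L)$ blocks of length at most $h$. For a block $b$, let $Y_b$ be the supremum of $h^{\frac1q-\frac12}|MG_{st}|/\ell^{1/q}$ over $s\in b$ and $t>s$. Since $\E|G_{st}|^2\le C(\ell\wedge h)$, chaining gives $\E Y_b\le C$. Indeed, the pairs with $\ell\le h$ contribute $O(1)$, and those with $\ell\asymp2^nh$ contribute $O(2^{-n/q}\sqrt{n+1})$.

The variable $Y_b$ is a supremum of centered Gaussian variables with variances at most $C\min(u^{1-2/q},u^{-2/q})$, where $u=\ell/h$. Except for $O(\log L)$ blocks near the endpoints, the covariance formula therefore bounds these variances by $\kappa_q^2\|M\|^2+o(1)$. Borell's inequality and a union bound give the upper estimate, together with bounded moments of all orders. The exceptional blocks contribute only $O(\sqrt{\log\log L})$.

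\step\emph{Lower bound.} Fix $u>0$ and a unit vector $e$ with $|M^*e|=\|M\|$. Consider the variables $h^{-1/2}\langle M^*e,G_{s,s+uh}\rangle$, for $s$ on a grid of step $h\log L$ in the middle half of $I$. There are $L^{1-o(1)}$ of them. Their variances tend to $2(\phi(0)-\phi(u))\|M\|^2$ and their correlations tend to $0$ uniformly. Slepian's lemma gives the lower estimate after optimizing in $u$.

The supremum norm is treated in the same way, with $G_s$ in place of the increments and $\phi(0)$ as the limiting variance.

\step\emph{Transfer to $R$.} By Theorem \ref{comp}$(a)$ and H\"older's inequality, both limits hold for $R+V$ on $\Omega_N$. Since $|V|_G\le d$, we have $|V_t|\le C\sqrt h$ and $|V_{st}|\le C(\ell\wedge h)^{1/2}$, so $V$ is negligible. So is the event $\Omega_N^c$.\cqfd

\noindent{\bf Proof of Theorem \ref{main}.} Part $(a)$ follows from $D=\sigma(X)R+E$, Lemma \ref{drive} and Proposition \ref{exp}.

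\step\emph{First level.} By Proposition \ref{exp} and \eqref{chain}, $[E]_{1/q}=O(L^{-1/2})$ in every $L^p$. Moreover
\[
(\sigma(X)R)_{st}=\sigma(X_s)R_{st}+\sigma(X)_{st}R_t,
\]
and the last term contributes $O(\sqrt{\log L/L})$ to $[D]_{1/q}$. It remains to study $\sup|\sigma(X_s)R_{st}|/\ell^{1/q}$.

Fix $\delta>0$. The pairs with $\ell>\delta$ contribute $O(\sqrt{\log L/L})$. Each of the other pairs lies in one of finitely many intervals $I$ of length at most $2\delta$. On $I$, replace $\sigma(X_s)$ by its value at the left endpoint. The error is at most $[R]_{1/q}$ times the oscillation of $\sigma(X)$ on $I$. The map $M\mapsto[MR]_{1/q,I}$ is Lipschitz with constant $[R]_{1/q}$. So the convergence in Lemma \ref{ext} is uniform over bounded sets of matrices, and it applies to random ones. Letting $\delta\to0$ gives, in every $L^p$,
\[
\frac{h^{1/q}[D]_{1/q}}{\sqrt{2h\log L}}\longrightarrow\kappa_q\sigma^*,\qquad\text{and likewise}\qquad\frac{\sup_t|D_t|}{\sqrt{2h\log L}}\longrightarrow\sqrt{\frac2\pi}\,\sigma^*.
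\]
Since $h\sim dT/(\pi L)$, these are the constants in $(b)$.

\step\emph{The second level is negligible.} Choose $\vartheta$ with $1-\frac2q<\vartheta<\min(1,2-\frac4q)$. For $\alpha$ near $\frac12$ and $p$ large, $\alpha(2-\vartheta)>\frac2q+\frac1p$. Then \eqref{interp} gives $\|\Sigma_{2/q}(\Delta)\|_p=O(L^{-\vartheta/2})=o(L^{\frac1q-\frac12})$. Apply \eqref{chain} with $\beta$ slightly below $\frac1q$ and $\beta'=\frac2q-\beta<\frac12$. By the first step, $[D]_\beta=O(L^{\beta-\frac12}\sqrt{\log L})$ in every $L^p$. Hence $\|[\Delta]_{2/q}\|_p=o(L^{\frac1q-\frac12})$.\cqfd

\subsection{Componentwise stationary and product quantizers}

\noindent{\bf Proof of Theorem \ref{stat}.} $(a)$ The inequality follows from Proposition \ref{exp}. Since $\|R_{st}\|_r\le C_r\ell^{1/2}$ for all $r$, the condition $\E|R|_H^2\to0$ implies $\varepsilon_2\to0$, and then $\varepsilon_p\to0$ for all $p$. We conclude by \eqref{chain}, \eqref{interp} and the bound $\|D_{st}\|_p\le C\min(\varepsilon_{p'},\ell^\alpha)$.

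\step$(b)$ \emph{The allocation.} Let $\lambda_*=\max_k\lambda_k/N_k^2$ be attained at $k_0$. If $j\ne k_0$ and $N_j\ge2$, we may double $N_{k_0}$ and replace $N_j$ by $\lfloor N_j/2\rfloor$. This gains at least $c\lambda_*$ and loses at most $C\lambda_j/N_j^2$. By optimality,
\begin{equation}\label{alloc}
\lambda_j/N_j^2\ge c\lambda_*\qquad\text{whenever }N_j\ge2.
\end{equation}
We have $\lambda_*\le C/L$, and $N_j\ge2$ for the at least $c\lambda_*^{-1/2}$ indices with $\lambda_j>\lambda_*$. Thus $c\lambda_*^{1/2}\le\sum_j\lambda_j/N_j^2\le C/L$, which gives $N_k\ge cL/k$ for all $k$.

\step\emph{The residual.} We argue on one component. Given $\hW$, the variables $\xi_k-\widehat\xi_k$ are independent, centered and log-concave. Let $s_k^2$ be their conditional variances, which are independent random variables. For $0\le\beta<\frac12$, put $S_\beta^2=\sum_kk^{2\beta-2}s_k^2$.

Linear forms of a log-concave vector have comparable moments, and $\lambda_k|e_k(t)-e_k(s)|^2\le Ck^{2\beta-2}\ell^{2\beta}$. Hence $\E(|R_{st}|^r|\hW)\le C(S_\beta\ell^\beta)^r$ for all $r$. Applying \eqref{chain} conditionally, we get
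\[
\varepsilon_p\le C\|S_0\|_p,\qquad\big\|[R]_\beta\big\|_p\le C\|S_{\beta'}\|_p\quad(0<\beta<\beta'<\tfrac12).
\]
For $p\ge3$, Rosenthal's inequality and \eqref{mis} give
\begin{align*}
\|S_\beta\|_p&\le C\Big(\sum_kk^{2\beta-2}\big(1\wedge\tfrac kL\big)^2\Big)^{1/2}+C\Big(\sum_kk^{(\beta-1)p}\big(1\wedge\tfrac kL\big)^{3-\delta}\Big)^{1/p}\\
&\le C\big(L^{\beta-\frac12}+L^{-(3-\delta)/p}\big).
\end{align*}
In particular, $\varepsilon_p\le CL^{-1/2}$ for $p<6$, and the first claim follows from $(a)$.

\step\emph{The distance $\rho_q$.} By monotonicity in $p$, we may assume that $p\ge\frac{6q}{q-2}$. The bounds above and Proposition \ref{exp} show that $[R]_{1/q}$ and $[E]_{1/q}$, and hence $[D]_{1/q}$, are $O(L^{-\frac3p+\delta})$ in $L^p$.

For the second level, interpolate between $\|\Delta_{st}\|_{p_0}\le CL^{-1/2}\ell^\alpha$, with $p_0$ just below $6$, and $\|\Delta_{st}\|_r\le C\ell^{2\alpha}$, with $r$ large. This gives
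\[
\|\Delta_{st}\|_p\le CL^{-\frac3p+\delta}\,\ell^{1-\frac3p-\delta}.
\]
Since $1-\frac4p>\frac2q$, \eqref{chain} with $\beta=\beta'=\frac1q$ concludes.

\step\emph{Sharpness for $X=W$.} Let $n=\lceil\log_2N\rceil$. At most $n$ of the $N_k$ exceed $1$, and the other modes appear unchanged in $R$. Therefore $\E|R_{T/n}|\ge cn^{-1/2}$ and $\E[R]_{1/q}\ge cL^{\frac1q-\frac12}$.

For the same reason $\lambda_*\ge cL^{-2}$, so $N_1\le CL$ by \eqref{alloc}. The largest point of the optimal $N_1$-quantizer of $\mathcal N(0,1)$ is equivalent to $\sqrt{6\log N_1}$ \cite[Theorem 1.2]{PSa}. Hence $\P(|\xi_1-\widehat\xi_1|\ge1)\ge L^{-3-o(1)}$, and $\|\,|R|_H\|_p\ge L^{-\frac3p-o(1)}$.\cqfd

\subsection{Almost sure convergence}

\noindent{\bf Proof of Theorem \ref{as}.} $(a)$ Choose $\beta'>\frac1q$ and $\delta>0$ with $r(1-2\beta'-\delta)>1$. Apply \eqref{sub} with $\tau=0$, $\beta=\frac1q$ and $p=L^{1-2\beta'-\delta}$. By Markov's inequality,
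\[
\P\Big([R]_{1/q}+\Sigma_{2/q}(\widehat{\bW}^2-\bW^2)>L^{-\delta/4}\Big)\le\exp\big(-L^{1-2\beta'-\delta}\big)+CN^{-c}.
\]
This is summable along $N_n$. By the Borel--Cantelli lemma and \eqref{chain}, $\rho_q(\widehat{\bW}^{N_n},\bW)\to0$ a.s. Since $q<\gamma$, the It\^o map is continuous for $\rho_q$, and $(a)$ follows.

\step$(b)$ \emph{Randomizing the quantizers.} Let $\pi_n$ be the projection on an optimal $N_n$-quantizer. Changing the signs of Karhunen--Lo\`eve coordinates preserves both $\mu$ and $|\cdot|_H$, so it maps optimal quantizers to optimal quantizers. Let $S_n$ be independent uniform random sign sequences, independent of $W$, and set
\[
R^n=W-S_n\pi_n(S_nW).
\]
By Fubini's theorem, it suffices to show that $\limsup_n[R^n]_{1/q}=\infty$ a.s.

Fix $\beta\in(1-\frac2q,\frac1r)$ and a large $n_0$, and let $L=\log N_{n_0}$. Consider the indices $n_0\le n<n_0+\lfloor e^{L^\beta}\rfloor$. For these, $\log N_n\sim L$. We show that $\max_n[R^n]_{1/q}\to\infty$ in probability as $n_0\to\infty$, which is enough.

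Let $s$ and $s^n$ be the sequences of signs of the coordinates of $W$ and $S_nW$. Given the moduli $(|W_k|)$, these sequences are independent and uniform. Let $\mathcal K=(\eta L,2\eta L]\cap\mathbb N$. For $k\in\mathcal K$,
\[
R^n_k=s_ky^n_k,\qquad y^n_k=|W_k|-s^n_k\,\pi_n(S_nW)_k,
\]
and the family of vectors $y^n\in\R^{\mathcal K}$ is independent of $s$.

\step\emph{The vectors $y^n$ are well separated.} Write $x=S_nW$ and $a=\pi_n(x)$. Call $k\in\mathcal K$ useful if
\[
1\le|x_k|/\sqrt{\lambda_k}\le2\qquad\text{and}\qquad\tfrac12\le|a_k|/\sqrt{\lambda_k}\le\tfrac52.
\]
Outside an exponentially small event, at least $\eta L/5$ indices satisfy the first condition. By Lemma \ref{gain}$(a)$, at most $CA\eta^2L$ indices have $|x_k-a_k|>\frac12\sqrt{\lambda_k}$. So, for small $\eta$, at least $\eta L/10$ indices are useful.

Now consider the reference law, under which $x=\bar a+G$. Given $a$ and the moduli of $x$, the signs of the useful coordinates are independent, with odds $e^{2a_k|x_k|/\theta}$ bounded away from $0$ and $\infty$. The two possible values of $y^n_k$ differ by $2|a_k|\ge c/L$. Let $y^*$ be any function of the moduli. By Hoeffding's inequality, the event that $\eta L/10$ indices are useful and $|y^n-y^*|^2\le c/L$ has reference probability at most $e^{-cL}$. By \eqref{crude},
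\[
\P\big(|y^n-y^*|^2\le c/L\big)\le Ce^{-cL},
\]
uniformly in $y^*$. For $n'\ne n$, condition on $s^{n'}$ and take $y^*=y^{n'}$. Since $\beta<1$, a union bound shows that, with probability tending to $1$, all the $y^n$ are at mutual distance at least $cL^{-1/2}$. With the same probability, they all have norm at most $CL^{-1/2}$.

\step\emph{Conclusion.} Condition on such a family $(y^n)$, and let
\[
\Psi=\max_n\sum_{k\in\mathcal K}R^n_ke_k(T)=\sqrt{2/T}\,\max_n\sum_{k\in\mathcal K}(-1)^{k-1}s_ky^n_k.
\]
If the signs $s_k$ are replaced by standard normal variables, Sudakov's inequality bounds the expectation below by $cL^{(\beta-1)/2}$. By the contraction principle, passing back to signs costs at most a factor $C\sqrt{\log L}$ (see \cite[Ch.~3--4]{LT} for both facts). By the Efron--Stein inequality, $\Psi$ has variance $O(1/L)$. So $\Psi\ge cL^{(\beta-1)/2}/\sqrt{\log L}$ with probability tending to $1$.

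On the other hand, reflections extend $R^n$ to a $4T$-periodic H\"older function with Fourier series $\sum_kR^n_ke_k$. The Lebesgue--Jackson bound for Fourier partial sums gives $\Psi\le CL^{-1/q}\log L\,\max_n[R^n]_{1/q}$. With probability tending to $1$, we conclude that
\[
\max_n[R^n]_{1/q}\ge cL^{\frac1q+\frac{\beta-1}2}(\log L)^{-3/2},
\]
and the right-hand side tends to infinity because $\beta>1-\frac2q$.\cqfd

\small
\begin{thebibliography}{99}
\bibitem{AN}{\sc Aida S., Naganuma N.} (2023). An interpolation of discrete rough differential equations and its applications to analysis of error distributions, arXiv:2302.03912.
\bibitem{CDS}{\sc Cass T., dos Reis G., Salkeld W.} (2019). Rough functional quantization and the support of McKean--Vlasov equations, arXiv:1911.01992.
\bibitem{CLL}{\sc Cass T., Litterer C., Lyons T.} (2013). Integrability and tail estimates for Gaussian rough differential equations, {\em Ann. Probab.} {\bf 41}:3026--3050.
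\bibitem{CDMR}{\sc Creutzig J., Dereich S., M\"uller-Gronbach T., Ritter K.} (2009). Infinite-dimensional quadrature and approximation of distributions, {\em Found. Comput. Math.} {\bf 9}:391--429.
\bibitem{FH}{\sc Friz P., Hairer M.} (2020). {\em A Course on Rough Paths}, 2nd ed., Springer.
\bibitem{FR}{\sc Friz P., Riedel S.} (2014). Convergence rates for the full Gaussian rough paths, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 50}:154--194.
\bibitem{FV}{\sc Friz P., Victoir N.} (2010). {\em Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press.
\bibitem{GL}{\sc Graf S., Luschgy H.} (2000). {\em Foundations of Quantization for Probability Distributions}, Lecture Notes in Math. 1730, Springer.
\bibitem{GLP}{\sc Graf S., Luschgy H., Pag\`es G.} (2008). Distortion mismatch in the quantization of probability measures, {\em ESAIM P\&S} {\bf 12}:127--153.
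\bibitem{HY}{\sc He X., Yuan F.} (2026). Sharp functional quantization and empirical Wasserstein rates for It\^o processes, arXiv:2608.07879.
\bibitem{KV}{\sc Kostina V., Verd\'u S.} (2012). Fixed-length lossy compression in the finite blocklength regime, {\em IEEE Trans. Inform. Theory} {\bf 58}:3309--3338.
\bibitem{LT}{\sc Ledoux M., Talagrand M.} (1991). {\em Probability in Banach Spaces}, Springer.
\bibitem{LV}{\sc Lov\'asz L., Vempala S.} (2007). The geometry of logconcave functions and sampling algorithms, {\em Random Structures Algorithms} {\bf 30}:307--358.
\bibitem{LP02}{\sc Luschgy H., Pag\`es G.} (2002). Functional quantization of Gaussian processes, {\em J. Funct. Anal.} {\bf 196}:486--531.
\bibitem{LP06}{\sc Luschgy H., Pag\`es G.} (2006). Functional quantization of a class of Brownian diffusions: a constructive approach, {\em Stoch. Proc. Appl.} {\bf 116}:310--336.
\bibitem{PSa}{\sc Pag\`es G., Sagna A.} (2012). Asymptotics of the maximal radius of an $L^r$-optimal sequence of quantizers, {\em Bernoulli} {\bf 18}:360--389.
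\bibitem{PS}{\sc Pag\`es G., Sellami A.} (2008). Convergence of multi-dimensional quantized $SDE$'s, arXiv:0801.0726.
\bibitem{Sa}{\sc Salkeld W.} (2020). Small ball probabilities, metric entropy and Gaussian rough paths, arXiv:2002.06447.
\end{thebibliography}
\end{document}
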